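# Integrating quotients of quasi-Poisson manifolds without reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez proved that a free and proper quotient $S/G$ of a quasi-Poisson manifold is integrable exactly when the conormal Lie algebroid $C$ of the orbits is, and that $\mathcal G(C)/G$ is then a symplectic groupoid integrating $S/G$. We give an elementary proof. One covering-space lemma shows that $\mathcal G(C)$ is an action groupoid $\Sigma\ltimes S$, where $\Sigma$ integrates $S/G$. Then $G$ acts on the second factor, and the quotient is the first. The same lemma produces the symplectic form.

## 1. Introduction

### The theorem

Let $(A,\delta,\chi)$ be a Lie quasi-bialgebroid over $M$, and let $(S,\pi)$ be a quasi-Poisson manifold for it whose moment map $J:S\to M$ is a surjective submersion. Thus $A$ acts on $S$ by $\rho$, and
$$\tfrac12[\pi,\pi]=\rho(\chi),\qquad \mathcal L_{\rho(U)}\pi=\rho(\delta U),\qquad \pi^\sharp J^*=\rho\circ \mathtt a_*^*. \tag{1}$$
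Here $U\in\Gamma(A)$, and $\mathtt a_*:A^*\to TM$ is the degree zero part of $\delta$.

Suppose that $\rho$ integrates to a free and proper action of a Lie groupoid $G\rightrightarrows M$. Let $q:S\to N=S/G$ be the quotient map, and suppose that $\pi$ is $q$-related to a Poisson structure $\sigma$ on $N$. The conormal bundle $C=q^*T^*N$ of the orbits has anchor $\pi^\sharp$ and bracket
$$[\xi,\zeta]=\mathcal L_{\pi^\sharp\xi}\zeta-i_{\pi^\sharp\zeta}d\xi. \tag{2}$$
The same formulas with $\sigma$ define the cotangent Lie algebroid $T^*N$.

The groupoid $G$ acts on $C$ by $g\,(T_xq)^*\alpha=(T_{gx}q)^*\alpha$. As in [1], we assume that this is an action by Lie algebroid automorphisms. Section 5 shows that this is automatic for source-connected $G$, and treats the case where it fails.

**Theorem** (Álvarez [1, Theorem 1.1]). *The Poisson manifold $(N,\sigma)$ is integrable if and only if $C$ is integrable. In that case the $G$-action lifts to an action by automorphisms on the source-simply-connected integration $\mathcal G(C)$, and $\mathcal G(C)/G$ is a symplectic groupoid integrating $(N,\sigma)$.*

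### Earlier proofs

Special cases are due to Mikami–Weinstein [11], Fernandes–Ortega–Ratiu [9], Fernandes–Iglesias Ponte [8] and Stefanini [14]. Related quotient constructions appear in [2, 6].

The proof in [1] integrates the inclusion $C\subset T^*S$ to a multiplicative 2-form using [4], computes the kernel of this form, and shows that it is basic. A remark in [1] replaces these steps by an appeal to Mackenzie–Xu. This gives the shortest earlier proof that I know. It rests on five results:

1. groupoid actions on Lie algebroids can be integrated [12, Theorem 3.6];
2. the quotient of a Lie groupoid by a principal action is a Lie groupoid [12, Lemma 2.1];
3. the pullback Dirac structure of an integrable Poisson structure is integrable [5];
4. subalgebroids of integrable Lie algebroids are integrable [12, Proposition 3.4];
5. the source-simply-connected integration of $T^*N$ is a symplectic groupoid [10].

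### What is new

The proof below uses none of these five results. Nor does it use Lie's second theorem or path spaces. From integration theory it takes only the existence and uniqueness of the source-simply-connected integration of an integrable algebroid, which the statement presupposes.

The idea is to integrate the action of $T^*N$ on $S$ instead of the action of $G$ on $C$. A single construction then gives both implications, together with the explicit description
$$\mathcal G(C)=\Sigma\ltimes S,\qquad g(h,x)=(h,gx),\qquad \mathcal G(C)/G=\Sigma, \tag{3}$$
where $\Sigma=\mathcal G(T^*N)$. There is no quotient manifold to construct and no form to reduce.

For a reader who grants the classical fact 5, the whole proof is Sections 2 and 3. Section 4 derives fact 5 from the same lemma.

That lemma, Lemma 2, is proved by the classical graph argument; see Palais [13] and its uses in [12, 3]. The action groupoid description is modelled on the Crainic–Fernandes theorem on complete symplectic realizations [7], reproved in [3]. That theorem concerns actions with injective anchor, whereas the anchor of $C$ may even vanish.

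### Conventions

The manifolds $M,S,N$ and the source fibres of Lie groupoids are Hausdorff. Other manifolds need not be. A vector field is *complete* if its integral curves are unique and exist for all time; it then has a smooth flow. Source and target are written $s,t$, and Lie algebroids are defined by right-invariant vector fields. Simply connected includes connected.

## 2. Two lemmas

**Lemma 1.** *Let $\varphi:P\to Q$ be a smooth surjection. Let $X$ be a vector field on $P$ that has unique integral curves and is $\varphi$-related to a complete field. Suppose that a groupoid acts on $P$, with the fibres of $\varphi$ as orbits, carrying integral curves of $X$ to integral curves. Then $X$ is complete.*

*Proof.* Let $c$ be an integral curve on $[0,T)$ with $T<\infty$, and extend $\varphi\circ c$ to an integral curve $\bar c$ on $\mathbb R$. Choose an integral curve $b$ of $X$, defined near $T$, with $\varphi(b(T))=\bar c(T)$. Fix $\tau<T$ in its domain. Then $c(\tau)=g\,b(\tau)$ for some arrow $g$, and $gb$ prolongs $c$ beyond $T$. Negative times are treated in the same way. ∎

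Let $B\to N$ be a Lie algebroid of rank $r$, with anchor $\alpha\mapsto\alpha_N$. A **$B$-space** is a manifold $P$ with a smooth map $p:P\to N$ and a complete action of $B$. This means a $C^\infty(N)$-linear, bracket-preserving map $\Gamma(B)\to\mathfrak X(P)$, $\alpha\mapsto\alpha_P$, such that $\alpha_P$ is $p$-related to $\alpha_N$, and is complete when $\alpha$ has compact support.

Let $W$ be the free group on symbols $e^\alpha$, one for each compactly supported section $\alpha$. It acts on every $B$-space, including $N$, with $e^\alpha$ acting as the time-one flow. A smooth $W$-equivariant map over $N$ relates the fields $\alpha_P$, as one sees by differentiating $e^{\tau\alpha}$ at $\tau=0$.

**Definition.** Let $F$ be a $B$-space and $Y\subset F$ a submanifold on which $p$ is a submersion. We call $F$ **free on $Y$** if there is a submersion $s:F\to Y$ such that:

- $s|_Y=\mathrm{id}$, and the fibres of $s$ are Hausdorff and simply connected;
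- $\alpha\mapsto\alpha_F(h)$ is an isomorphism $B_{p(h)}\to\ker T_hs$ for every $h\in F$.

The model is a source-simply-connected groupoid, with $Y$ its units and its multiplication forgotten. We need two elementary properties.

*Base change.* Let $j:Y'\to Y$ be smooth, with $p\circ j$ a submersion. Then $\{(h,y'):s(h)=j(y')\}$, with $B$ acting on the first factor, is free on $Y'$. Here $Y'$ is embedded by $y'\mapsto(j(y'),y')$.

*Flow charts.* Given $h\in F$, choose compactly supported sections $\alpha_1,\dots,\alpha_r$ forming a basis at $p(h)$. Put
$$w_a=e^{a_1\alpha_1}\cdots e^{a_r\alpha_r},\qquad a\in\mathbb R^r.$$
By the inverse function theorem, $a\mapsto w_ah$ is, near $0$, a chart of the $s$-fibre through $h$. If $h\in Y$, then $(a,y)\mapsto w_ay$ is also a local diffeomorphism $\mathbb R^r\times Y\to F$ near $(0,h)$.

Thus the $W$-orbits are open in the connected $s$-fibres, and so equal them. Every point of $F$ is therefore $wy$ for some $w\in W$ and a unique $y\in Y$. In particular, the equivariant map $p$ is a submersion on all of $F$.

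**Lemma 2.** *Let $F$ be free on $Y$, and let $P$ be a $B$-space. Every smooth map $f:Y\to P$ over $N$ has a unique smooth equivariant extension $F\to P$, namely $wy\mapsto wf(y)$.*

*Proof.* The formula is forced. If it is well defined, then it is equivariant. It is then smooth near $Y$ by the flow charts, and hence smooth everywhere by equivariance.

To see that it is well defined, consider the manifold $\{(h,x)\in F\times P:p(h)=p(x)\}$. On it, the fields $(\alpha_F,\alpha_P)$ span an involutive distribution of rank $r$. Let $L$ be the leaf through $(y,f(y))$. It is $W$-invariant, and the first projection $\lambda:L\to s^{-1}(y)$ is an equivariant local diffeomorphism.

The preimage under $\lambda$ of a flow chart $\{w_ah:|a|<\varepsilon\}$ is the disjoint union of the open sheets
$$\{w_az:|a|<\varepsilon\},\qquad z\in\lambda^{-1}(h).$$
So $\lambda$ is a covering. Since $s^{-1}(y)$ is simply connected, $\lambda$ is injective. Hence $wy=w'y$ implies $wf(y)=w'f(y)$. ∎

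## 3. Proof of the theorem

Put $B=T^*N$. For $\alpha\in\Omega^1(N)$, put $\alpha_S=\pi^\sharp q^*\alpha$.

### Step 1. $S$ is a $B$-space, and $C$ is its action algebroid

The field $\alpha_S$ is $q$-related to $\alpha_N=\sigma^\sharp\alpha$, so (2) gives $[q^*\alpha,q^*\beta]=q^*[\alpha,\beta]$.

For any bivector, $[\pi^\sharp\xi,\pi^\sharp\zeta]-\pi^\sharp[\xi,\zeta]$ equals $\frac12[\pi,\pi](\xi,\zeta,\cdot)$ up to sign. Since $q^*\alpha$ annihilates the image of $\rho$, the first equation of (1) gives $[\alpha_S,\beta_S]=[\alpha,\beta]_S$. Thus $B$ acts on $S$, and $C$ is the action algebroid.

By the third equation of (1), every 1-form $\nu$ on $M$ satisfies
$$\langle J^*\nu,\alpha_S\rangle=-\langle q^*\alpha,\rho(\mathtt a_*^*\nu)\rangle=0.$$
So integral curves of $\alpha_S$ stay in fibres of $J$. The action of $G$ preserves $q^*\alpha$ and the anchor of $C$, so it carries these curves to one another. By Lemma 1, $\alpha_S$ is complete when $\alpha$ has compact support. Moreover,
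$$J(wx)=J(x),\qquad w(gx)=g(wx)\qquad(w\in W). \tag{4}$$

### Step 2. If $B$ or $C$ is integrable, some $B$-space is free on $N$

Suppose that $C$ is integrable, and put $K=\mathcal G(C)$ and $p=q\circ t$. Let $\alpha_K$ be the right-invariant field of $q^*\alpha$. It is $t$-related to $\alpha_S$, and its integral curves are unique because they lie in source fibres. Lemma 1, applied to $t$ and right translations, shows that $K$ is a $B$-space. Its source map makes it free on $S$.

If $B$ is integrable, the same argument shows that $\mathcal G(B)$ is free on $N$, which settles that case.

Return to $K$. Cover $N$ by countably many open sets $U_i$ over which $q$ has sections. Base change of $K$ along these sections gives $B$-spaces $F_i$ free on $U_i$. The open subsets $s^{-1}(U_i\cap U_j)$ of $F_i$ and of $F_j$ are both free on $U_i\cap U_j$. By Lemma 2, the identity of $U_i\cap U_j$ extends to an equivariant map $\phi_{ji}$ from the first to the second.

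Uniqueness gives $\phi_{ii}=\mathrm{id}$ and $\phi_{kj}\phi_{ji}=\phi_{ki}$. These diffeomorphisms preserve $s$, $p$ and the action. So the $F_i$ glue to a $B$-space free on $N$.

### Step 3. If $\Sigma$ is free on $N$, then $\Sigma=\mathcal G(B)$ and $\Sigma\ltimes S=\mathcal G(C)$

Write $t$ for $p:\Sigma\to N$, and write $1_n$ for $n\in N$ regarded as a point of $\Sigma$. Let $P$ be either $\Sigma$ or $S$. By base change,
$$\Sigma*P=\{(h,x):s(h)=p(x)\}$$
is free on $P$. Lemma 2 extends the identity of $P$ to a smooth equivariant map $\Sigma*P\to P$, $(h,x)\mapsto h\cdot x$, given by
$$(w1_{p(x)})\cdot x=wx. \tag{5}$$
Hence $1_{p(x)}\cdot x=x$ and $p(h\cdot x)=t(h)$. For $k=w1_{t(h)}$ we get associativity:
$$k\cdot(h\cdot x)=w(h\cdot x)=(wh)\cdot x=(k\cdot h)\cdot x.$$

Take $P=\Sigma$. Then (5) also gives $s(k\cdot h)=s(h)$ and $h\cdot1_{s(h)}=h$, and shows that $h=w1_n$ has the left inverse $w^{-1}1_{t(h)}$. So $\Sigma$ is a groupoid.

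Right translations are equivariant, so they preserve the fields $\alpha_\Sigma$ and are local diffeomorphisms between $s$-fibres. Therefore $(k,h)\mapsto(k\cdot h,h)$ is a bijective local diffeomorphism onto the manifold of pairs with a common source. Its inverse sends $(1_{s(h)},h)$ to $(h^{-1},h)$, so inversion is smooth. Thus $\Sigma$ is a Lie groupoid whose right-invariant fields are the $\alpha_\Sigma$. That is, $\Sigma=\mathcal G(B)$.

Take $P=S$. We get an action of $\Sigma$ on $S$ whose infinitesimal action is $\alpha\mapsto\alpha_S$. By Step 1, the action groupoid $\Sigma\ltimes S$ has Lie algebroid $C$. Its source fibres are those of $\Sigma$, so it is $\mathcal G(C)$.

Steps 2 and 3 prove that $B$ is integrable if and only if $C$ is.

### Step 4. The lifted action and its quotient

Let $G$ act on $\Sigma\ltimes S$ by $g(h,x)=(h,gx)$. By (4) and (5),
$$J(h\cdot x)=J(x),\qquad h\cdot(gx)=g(h\cdot x).$$
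So this is an action by groupoid automorphisms. Its derivative is the given action on $C=q^*B$.

The orbits are the fibres of the projection $\Sigma\ltimes S\to\Sigma$, which is a surjective submersion and a groupoid morphism. Hence $\mathcal G(C)/G=\Sigma$ as Lie groupoids, proving (3).

Finally, $\Sigma=\mathcal G(T^*N)$ is a symplectic groupoid integrating $(N,\sigma)$. This is the classical fact 5, proved in the next section. ∎

## 4. The symplectic form, by the same lemma

**Proposition** (Mackenzie–Xu [10]). *The groupoid $\Sigma$ carries a multiplicative symplectic form $\omega$ such that*
$$i_{\alpha_\Sigma}\omega=t^*\alpha\qquad\text{for all }\alpha\in\Omega^1(N). \tag{6}$$

By (6), the Hamiltonian field of $t^*f$ is $(df)_\Sigma$, which is $t$-related to $\sigma^\sharp df$. So $t$ is a Poisson map, and $(\Sigma,\omega)$ integrates $(N,\sigma)$.

*Proof.* **Construction.** Let $E\subset\wedge^2T^*\Sigma$ be the set of pointwise solutions of (6). These conditions are consistent, because $(t^*\alpha)(\beta_\Sigma)=\sigma(\beta,\alpha)\circ t$ is skew in $\alpha,\beta$. So $E\to\Sigma$ is an affine bundle, modelled on the bundle $V$ of 2-forms annihilated by $\ker Ts$.

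Let $\eta$ be a local section of $E$, and put $X=\alpha_\Sigma$ and $Z=\beta_\Sigma$. Cartan's formulas give
$$\begin{aligned}
i_Zi_Xd\eta&=\mathcal L_Xi_Z\eta-i_{[X,Z]}\eta-i_Z\,d\,i_X\eta\\
&=t^*\big(\mathcal L_{\alpha_N}\beta-[\alpha,\beta]-i_{\beta_N}d\alpha\big)=0.
\end{aligned}$$
Thus $\nabla_X\eta:=i_Xd\eta$ takes values in $V$. It is tensorial in $X$, and $\nabla_X(\eta+v)=\nabla_X\eta+\mathcal L_Xv$ for sections $v$ of $V$. So $\nabla$ is a connection on the affine bundle $E$ along the $s$-fibres. It is flat, since
$$\mathcal L_X\nabla_Z\eta-\mathcal L_Z\nabla_X\eta-\nabla_{[X,Z]}\eta=-d(i_Zi_Xd\eta)=0.$$

The horizontal lifts of the fields $\alpha_\Sigma$ make $E$ a $B$-space. Flatness says that the lifts preserve brackets. Completeness holds because parallel transport solves an inhomogeneous linear differential equation.

Along $N$ we have $T\Sigma=\ker Ts\oplus TN$, so exactly one section of $E|_N$ vanishes on $TN\times TN$. Lemma 2 extends it to an equivariant map $\omega:\Sigma\to E$. Equivariance makes $\omega$ a parallel section. Thus $\omega$ satisfies (6), its pullback to $N$ is zero, and $d\omega$ is annihilated by $\ker Ts$.

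**Closedness and multiplicativity.** Consider a submersion with connected fibres and a section. A closed form annihilated by the vertical vectors is pulled back from the base. It therefore vanishes if its pullback by the section vanishes.

Applied to $s$ and the unit section, this gives $d\omega=0$.

Now let $m$ be the multiplication, and put $\theta=m^*\omega-\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$ on $\Sigma*\Sigma$. The vertical vectors of $\mathrm{pr}_2$ are the $(\alpha_\Sigma,0)$, and by (6),
$$i_{(\alpha_\Sigma,0)}\theta=m^*t^*\alpha-\mathrm{pr}_1^*t^*\alpha=0.$$
The section $h\mapsto(1_{t(h)},h)$ pulls $\theta$ back to $\omega-0-\omega=0$. Hence $\theta=0$, and $\omega$ is multiplicative.

**Nondegeneracy.** At a unit, $TN$ is isotropic, and by (6) it pairs perfectly with its complement $\ker Ts\cong T^*N$. So $\omega$ is nondegenerate along $N$.

Since $\mathcal L_{\alpha_\Sigma}\omega=t^*d\alpha$, the flows of exact forms $\alpha$ preserve $\omega$. The $\alpha_i$ in the flow charts can be chosen exact, so compositions of these flows act transitively on each $s$-fibre. Hence $\omega$ is nondegenerate everywhere. ∎

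## 5. Remarks on the hypotheses

Nothing in this section is needed for the theorem as stated.

**(a) Source-connected groupoids.** The second equation of (1) gives
$$[\rho(U),\alpha_S]=i_{q^*\alpha}\rho(\delta U)=0.$$
On each fibre of $J$, the flow of $\rho(U)$ for a small time is the action of a single arrow. Such arrows generate the source-connected subgroupoid $G^0$. So $G^0$ preserves the fields $\alpha_S$, and hence the action algebroid $C$. If $G=G^0$, our assumption on the action on $C$ is therefore automatic.

**(b) Dropping that assumption.** For arbitrary $G$, the fields $\alpha_S$ of compactly supported $\alpha$ are still complete. In the proof of Lemma 1, the curve $\gamma=gb$ covers $\bar c$ and lies in one fibre of $J$. Hence $\alpha_S(\gamma)-\dot\gamma=\rho(u)$ for a smooth curve $u$ in an isotropy Lie algebra of $G$. Solve $k^{-1}\dot k=u$, $k(\tau)=1$, in the isotropy group. By (a), $k\gamma$ is an integral curve, and it prolongs $c$.

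So the equivalence, the formulas (3) and the symplectic structure on $\mathcal G(C)/G$ all hold without the assumption. It is needed only for the words "by automorphisms".

**(c) The choice of action on $C$.** A disconnected $G$ can have other actions on $C$ that integrate the operators $\mathcal L_{\rho(U)}$. The natural one is the one used in Step 5 of the proof in [1], and this choice matters. Let $\mathbb Z/2$ act antipodally on the circle, with $\pi=0$, and twist its action on $C=T^*S^1$ by $-1$. The resulting quotient of $\mathcal G(C)$ is a Möbius band, which is not symplectic.

## References

1. D. Álvarez, *Reduction of symplectic groupoids and quotients of quasi-Poisson manifolds*, arXiv:2011.11796.
2. D. Álvarez, *Integrability of quotients in Poisson and Dirac geometry*, Pacific J. Math. 311 (2021), 1–32.
3. D. Álvarez, *Complete Lie algebroid actions and the integrability of Lie algebroids*, arXiv:2011.11823.
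4. H. Bursztyn and A. Cabrera, *Multiplicative forms at the infinitesimal level*, Math. Ann. 353 (2012), 663–705.
5. H. Bursztyn, M. Crainic, A. Weinstein and C. Zhu, *Integration of twisted Dirac brackets*, Duke Math. J. 123 (2004), 549–607.
6. A. Cabrera and C. Ortiz, *Quotients of multiplicative forms and Poisson reduction*, arXiv:2008.03416.
7. M. Crainic and R. L. Fernandes, *Integrability of Poisson brackets*, J. Differential Geom. 66 (2004), 71–137.
8. R. L. Fernandes and D. Iglesias Ponte, *Integrability of Poisson–Lie group actions*, Lett. Math. Phys. 90 (2009), 137–159.
9. R. L. Fernandes, J.-P. Ortega and T. Ratiu, *The momentum map in Poisson geometry*, Amer. J. Math. 131 (2009), 1261–1310.
10. K. Mackenzie and P. Xu, *Integration of Lie bialgebroids*, Topology 39 (2000), 445–467.
11. K. Mikami and A. Weinstein, *Moments and reduction for symplectic groupoids*, Publ. Res. Inst. Math. Sci. 24 (1988), 121–140.
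12. I. Moerdijk and J. Mrčun, *On integrability of infinitesimal actions*, Amer. J. Math. 124 (2002), 567–593.
13. R. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. 22 (1957).
14. L. Stefanini, *On morphic actions and integrability of LA-groupoids*, arXiv:0902.2228.
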